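# On finite order solutions and function-theoretic quantization of $f''+Af'+Bf=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equations $f''+Af'+Bf=0$ that have a non-trivial solution of finite order, where $A$ is entire with $\lambda(A)<\rho(A)<\infty$ and $B\not\equiv0$ is a polynomial. They are Frei's equations, with $A=\beta e^{\alpha z}$ and $B=-k^2\alpha^2$ for a positive integer $k$. This answers a question of Gundersen. We also show that subnormal solutions and finite order solutions coincide. The proof compares the continuations of a solution in different branches, as Chiang and Yu also did for the Lommel function.

## 1. Introduction and the main results

Suppose that $A(z)$ is a transcendental entire function and $B(z)\not\equiv0$ a polynomial, and consider

$$f''+A(z)f'+B(z)f=0. \tag{1.1}$$

We write $\rho(g)$, $\lambda(g)$ and $M(r,g)$ for the *order*, the *exponent of convergence of zeros* and the maximum modulus of an entire function $g$. The Wronskian of two solutions is a multiple of $\exp(-\int A)$, so the solutions of finite order form a space of dimension at most one. The problem is to decide when this space is non-zero.

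The case $A=e^{-z}$ has a long history. For constant $B$, Frei [5] found that a finite order solution exists exactly when $B=-k^2$ for a positive integer $k$. After work of Ozawa [15], Amemiya and Ozawa [1] and Gundersen [6], Langley [10] proved that there is none for non-constant $B$. See Chen [2] for the hyper-order. Gundersen then asked the following [8, Question 5.1].

> If $\lambda(A)<\rho(A)<\infty$ and $B$ is a non-constant polynomial, does every non-trivial solution of (1.1) have infinite order?

The closest earlier result is due to Long, Shi, Wu and Zhang [12]. Put $n=\rho(A)$ and $m=\deg B$. They obtained an affirmative answer when $m+2$ is not a multiple of $2n$, and when $m+2=2n$ under a condition on the leading coefficients. In the remaining *resonant* cases, the directions in which $A$ passes from growth to decay are also critical for $u''+Bu=0$. These cases include even $m\geq2$ when $n=1$. To our knowledge they have remained open.

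We answer the question in all cases.

**Theorem 1.1.** *If $\lambda(A)<\rho(A)<\infty$ and $B$ is a non-constant polynomial, then every non-trivial solution of (1.1) has infinite order.*

This is contained in the following classification.

**Theorem 1.2.** *Let $\lambda(A)<\rho(A)<\infty$ and let $B\not\equiv0$ be a polynomial. Then (1.1) has a non-trivial solution of finite order if and only if*

$$A(z)=\beta e^{\alpha z},\qquad B(z)\equiv-k^2\alpha^2, \tag{1.2}$$

*where $\alpha\beta\neq0$ and $k$ is a positive integer. The finite order solutions are then the multiples of*

$$\sum_{j=0}^k c_je^{-j\alpha z},\qquad c_0=1,\quad c_{j+1}=\frac{\alpha(j^2-k^2)}{\beta(j+1)}\,c_j. \tag{1.3}$$

We call a solution *subnormal* if $\log\log M(r,f)=o(r^n)$.

**Corollary 1.3.** *Under the hypotheses of Theorem 1.2, a solution is subnormal if and only if it has finite order. Every solution other than $0$ and the multiples of (1.3) in the case (1.2) satisfies*

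$$0<\limsup_{r\to\infty}r^{-n}\log\log M(r,f)<\infty .$$

Part of our argument resembles that of Chiang and Yu [3]. They pass to the variable $e^z$ and note that a restriction on an entire solution must hold in every branch. The continuation formulae of the Lommel function then force the solution to degenerate. In our setting a finite order solution must equal the recessive solution in every branch. No special function is available, so we prove a continuation formula for (1.1) directly. It is a version of the jump formulae of exact WKB analysis (Voros [17]). We also use Laplace's cascade method and a form of the relative Watson lemma of Malgrange and Ramis [13].

In §2 we describe a finite order solution in the sectors determined by $A$. The case $m+2\le2n$ is treated in §3. For $m+2>2n$, we show in §4 that $A$ has finitely many zeros, derive the continuation formula in §5, and prove the Watson lemma in §6. Theorem 1.2 and Corollary 1.3 are proved in §7 and §8, and §9 comments on quantization. The standard facts (A1)–(A5) are collected in Appendix A. The letters $c,C$ denote positive constants that may change from line to line.

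## 2. Growth in the sectors

By Hadamard's theorem, $n$ is a positive integer. After multiplying $z$ by a constant we can write

$$A=ve^{P},\qquad \rho(v)<\gamma n,\quad \gamma<1,$$

where $P$ is any monic polynomial of degree $n$. The *critical rays* $\cos n\theta=0$ divide the plane into *growth sectors*, where $\cos n\theta>0$, and *decay sectors*. Put

$$d=\frac m2+1,\qquad \sigma=\sqrt{-B},\qquad S=\int\sigma\,dz\sim bz^d .$$

Let $f\not\equiv0$ be a solution of finite order. It is non-constant because $B\not\equiv0$. By (A1) there is a union $E$ of discs $D(z_j,r_j)$, with $\sum|z_j|^nr_j<\infty$, such that

$$|f''/f'|\le|z|^{C_1},\qquad \big|\log|v|\big|\le|z|^{\gamma n}$$

for large $z\notin E$. For such $z$, equation (1.1) gives

$$|f'/f|\le2|B/A|\qquad\text{if } |A|\ge2|z|^{C_1}. \tag{2.1}$$

**Lemma 2.1.**

*(a) In each growth sector, $f$ tends to a non-zero constant, uniformly on closed subsectors.*

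*(b) On each ray in a decay sector with $\operatorname{Re}(bz^d)\ne0$, the function $f$ is asymptotic to a non-zero multiple of $\sigma^{-1/2}e^{S}$ or of $\sigma^{-1/2}e^{-S}$.*

*(c) $\log M(r,f)=O(r^d)$.*

*(d) If $d>n$, then $\operatorname{Re}(bz^d)=0$ on the critical rays, and $d=(N+1)n$ for an integer $N\ge1$. On rays close to a critical ray, the exponential in (b) is the growing one.*

*Proof.* Almost every ray eventually avoids $E$. On such a ray in a growth sector, (2.1) shows that $\log f$ converges. The theorems of Phragmén and Lindelöf, applied between nearby rays, give (a).

For (b), let $\int A$ be the primitive tending to $0$ along the ray. Then $f\exp(\frac12\int A)$ solves $u''+(B-A'/2-A^2/4)u=0$, and (A4) applies. Part (c) follows from (a), (b) and the Phragmén–Lindelöf theorem.

The indicator of $f$ of order $d$ vanishes in the growth sectors and equals $\pm\operatorname{Re}(be^{id\theta})$ in the decay sectors. It is continuous, so $\operatorname{Re}(be^{id\theta})$ vanishes on the critical rays. Hence $d/n$ is an integer. By trigonometric convexity, the derivative of the indicator can only jump upwards. So the indicator is positive just inside each decay sector, which proves (d). ∎

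## 3. The Laplace transformations

Let $\mathcal M$ be the differential field of meromorphic functions of order less than $n$. It contains $B$ and $A'/A$, and $e^P$ is transcendental over it.

Suppose that $y''+(A+a)y'+by=0$ with $a,b\in\mathcal M$ and $b\not\equiv0$. (In this section only, $b$ denotes a function.) Put $e=a+b'/b-A'/A$ and

$$\tilde y=-\frac{Ay'}b=y+\frac{y''+ay'}b. \tag{3.1}$$

Substituting $y'=-b\tilde y/A$ gives

$$y=\tilde y+A^{-1}(\tilde y'+e\tilde y). \tag{3.2}$$

Differentiating (3.2), we find

$$\tilde y''+(A+e-A'/A)\tilde y'+(b+e'-eA'/A)\tilde y=0,$$

which is an equation of the same form. Start from $y_0=f$, $a_0=0$, $b_0=B$. We obtain functions $y_j$ with coefficients $a_j,b_j$, and the process continues as long as $b_j\not\equiv0$. By (3.2), no $y_j$ vanishes identically.

**Proposition 3.1.** *If $d\le n$, then*

$$f=\sum_{j=0}^kH_je^{-jP}, \tag{3.3}$$

*where $k\ge1$, $H_j\in\mathcal M$, $H_k\not\equiv0$, and $H_0$ is a non-zero constant.*

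*Proof.* By Lemma 2.1(c), $f$ has finite type $\tau\ge0$ with respect to the order $n$. The two expressions in (3.1) show inductively that

$$y_j=A^jM_jf=L_jf,$$

where $L_j$ and $M_j$ are linear differential operators over $\mathcal M$. Let $Q\not\equiv0$ be an entire function of order less than $n$ that clears their denominators. Then

$$G=v^jQM_jf=e^{-jP}QL_jf$$

is entire and not identically zero.

The first expression shows that $G$ has type at most $\tau$. By Lemma 2.1(a), $f$ and its derivatives are bounded on the positive axis, so the second expression gives $h_G(0)\le-j$. Since $h_G(0)+h_G(\pi/n)\ge0$ by (A3), we get $j\le\tau$.

Hence $b_j\equiv0$ for some $j$. If $y_j$ were non-constant, then $A=-y_j''/y_j'-a_j$. The lemma on the logarithmic derivative would then give $\rho(A)<n$. So $y_j$ is a non-zero constant, and repeated use of (3.2) gives (3.3). ∎

**Proposition 3.2.** *If $f$ has the form (3.3), then (1.2) holds.*

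*Proof.* Normalize $H_0=1$ and put $f_j=H_je^{-jP}$. Comparing powers of $e^P$ in (1.1), we obtain

$$Af_{j+1}'=-(f_j''+Bf_j)\quad(0\le j<k),\qquad f_k''+Bf_k=0. \tag{3.4}$$

Thus, for every $t\in\mathbb C$, the function $f^{[t]}=\sum_jt^{k-j}f_j$ is a non-trivial solution of

$$y''+tAy'+By=0. \tag{3.5}$$

In particular each $f^{[t]}$ is entire, and hence so is each $f_j$.

Since $Af_1'=-B$, the function $A$ has finitely many zeros. We may therefore choose $P$ so that $v$ is a polynomial. Each $H_j$ is then also a polynomial. Indeed, by induction (3.4) makes $H_j'-jP'H_j$ a polynomial. If $H_j$ were transcendental, Wiman–Valiron theory would give it central index $\sim jnr^n$ outside a set of finite logarithmic measure, and hence order $n$.

Define the polynomials

$$\mathcal H(z,X)=\sum_jH_j(z)X^{k-j},\qquad \mathcal K=\mathcal H_z+P'(X\mathcal H_X-k\mathcal H).$$

With $X=te^{P}$ we have $f^{[t]}=e^{-kP}\mathcal H$ and $(f^{[t]})'=e^{-kP}\mathcal K$. A non-trivial solution of (3.5) has no multiple zero. So $\mathcal H$ and $\mathcal K$ have no common zero in $\mathbb C^2$.

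Let $X_1(z),\dots,X_k(z)$ be the roots of the monic polynomial $\mathcal H(z,\cdot)$. The resultant $\prod_i\mathcal K(z,X_i)$ is a polynomial without zeros, hence a non-zero constant. On the other hand, $\mathcal H_z=-\mathcal H_XX_i'$ at a root, so

$$\prod_i\mathcal K(z,X_i)=\pm H_k\cdot\prod_i\mathcal H_X(z,X_i)\cdot\prod_i\Big(P'-\frac{X_i'}{X_i}\Big).$$

The first two factors are non-zero polynomials. The $X_i$ are algebraic functions, so $X_i'/X_i=O(1/z)$ and the last factor is asymptotic to $(P')^k$. It follows that $n=1$ and that $H_k$ is constant.

Now (3.4) gives $B=-k^2$. The identity $v(H_1'-H_1)=k^2$ shows that $v$ is constant. Undoing the scaling of $z$, we obtain (1.2). ∎

## 4. Zeros of the coefficient $A$

Suppose that $d=(N+1)n$ with $N\ge1$. Then $m$ is even, and $S=S_0+O(\log|z|)$ for a polynomial $S_0$. We choose $P$ to be the monic polynomial part of $(S_0/b)^{1/(N+1)}$ at infinity. Then

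$$S=bP^{N+1}+O(|z|^{Nn}). \tag{4.1}$$

**Proposition 4.1.** *With this choice of $P$, the function $v$ is a polynomial.*

*Proof.* Near a critical ray we use the coordinate $\zeta=P(z)=x+iy$, and we consider $R\le|y|\le2R$ with $R$ large. By Lemma 2.1(d), we may choose the sign of $\sigma$ so that $S_\zeta$ is asymptotically positive on $x=0$. Then $\operatorname{Re}S(iy)=O(R^N)$ by (4.1).

Fix a ray $\ell$ in the adjacent decay sector, close to the critical ray. The line of height $y$ meets $\ell$ at a point $\zeta_L$ with $-\operatorname{Re}\zeta_L\asymp R$. We have $\operatorname{Re}S_\zeta\ge cR^N$ for $|x|\le|\operatorname{Re}\zeta_L|$, and

$$\log|f(\zeta_L)|=-\operatorname{Re}S(\zeta_L)+O(\log R). \tag{4.2}$$

*Step 1: good heights.* By (A2),

$$|v_\zeta/v|\le CR^{\gamma-1}+C\sum_j|\zeta-\zeta_j|^{-1}, \tag{4.3}$$

where the sum has $O(R^\gamma)$ terms. Put $\delta=(1-\gamma)/3$. Call $y$ *good* if $|v_\zeta/v|\le R^{-\delta}$ on the strip $|x|\le R$, $|\operatorname{Im}\zeta-y|\le10$.

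Discard the heights within $20$ of some $\operatorname{Im}\zeta_j$. The integral of $\sum_j|y-\operatorname{Im}\zeta_j|^{-1}$ over the remaining heights is $O(R^\gamma\log R)$. Hence the heights that are not good have measure at most $R^{1-\delta}$.

*Step 2: $|v|\le R^C$ at $\zeta=iy$ when $y$ is good.* Put $A_1=-A/P'$. In the strip,

$$(\log A_1)_\zeta=1+O(R^{-\delta}),\qquad \log|v|=o(R).$$

Fix a large constant $C_0$. There is $x_1=o(R)$ with $|A_1(x_1+iy)|=R^{C_0}$. The horizontal lines that meet $E$ have heights of measure $o(1)$. So we can choose $y'$ with $|y'-y|\le4$ such that the line of height $y'$ avoids $E$ and $|\arg A_1(\zeta_1)|\le\frac12$, where $\zeta_1=x_1+iy'$. From now on we work on this line, and $\zeta_L$ lies on it.

Let $Y=(f,f'/\sigma)$. By Lemma 2.1(a) and (2.1), integrated leftwards from the growth sector, $Y(\zeta_1)=O(1)$. Moreover,

$$Y_\zeta=\begin{pmatrix}0&S_\zeta\\ S_\zeta&A_1-\sigma_\zeta/\sigma\end{pmatrix}Y.$$

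The Euclidean norm of $Y$ therefore satisfies

$$\frac{d}{dx}\log|Y|\ge-\operatorname{Re}S_\zeta+\min(0,\operatorname{Re}A_1)-O(1/R).$$

We have $\operatorname{Re}A_1>0$ for $x_1-2C_0\log R\le x\le x_1$, and the integral of $|A_1|$ further to the left is $O(1)$. Hence

$$\log|Y(\zeta_L)|\le\operatorname{Re}S(\zeta_1)-\operatorname{Re}S(\zeta_L)+O(1).$$

With (4.2) this gives $\operatorname{Re}S(\zeta_1)\ge-C\log R$. Since $\operatorname{Re}S(iy')=O(R^N)$ and $\operatorname{Re}S_\zeta\ge cR^N$, it follows that $x_1\ge-C$. Thus $|A_1(iy)|=O(R^{C_0})$, which proves the claim.

*Step 3.* Suppose that $\log M(r,v)=O(r^{n\mu})$ with $0<\mu<1$, as is true for $\mu=\gamma$. Near infinity, $P$ maps each of the $2n$ regions $\pm\operatorname{Re}P>0$ conformally onto a half-plane with a bounded set removed. For a large constant $C$, the function $V=\max(\log|v|,C)$ extends subharmonically to the whole half-plane. It is majorized there by the Poisson integral of its boundary values.

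The area mean over $|\zeta|\asymp R$ of the Poisson kernel with pole $it$ is $O(\min(1/R,R/t^2))$. By Steps 1 and 2, the mean of $V$ over $|\zeta|\asymp R$ is at most

$$C\log R+C\sum_{j\ge0}2^{j(\mu+1-\delta)}\min(1/R,\,R4^{-j})=O(\log R+R^{\mu-\delta}).$$

The sub-mean value inequality in the $z$-plane gives $\log M(r,v)=O(\log r+r^{n(\mu-\delta)})$. After finitely many repetitions we reach $\log M(r,v)=O(\log r)$. ∎

## 5. Continuation formulae for the recessive solutions

A *pair* $(\kappa,\epsilon)$ consists of holomorphic functions on $\{|w|>R_0,\ |\arg w|<\pi\}$ such that

$$\kappa\sim\kappa_0w^N,\qquad\dot\kappa/\kappa=O(1/w),\qquad\epsilon=O(1/w).$$

Here $\kappa_0\neq0$, $N\ge1$, and the dot means $d/dw$. Let $s$ be a parameter with $|\arg s|\le7\pi/8$ and $R=|s|$ large. Put

$$u=w-s,\qquad x=\operatorname{Re}u,\qquad\xi=e^u,$$

and consider the system

$$\dot Y=\begin{pmatrix}0&\kappa\\ \kappa&2\kappa\xi-\epsilon\end{pmatrix}Y. \tag{5.1}$$

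It is unchanged when $s$ is replaced by $s+2\pi i$. It also has two symmetries.

* **(S1)** If $(Y_1,Y_2)$ solves (5.1), then $(Y_1,-Y_2)$ solves the system for $(-\kappa,\epsilon)$ with parameter $s\pm\pi i$.
* **(S2)** If $Y^*$ solves the system for $(-\kappa,-\epsilon)$, then $\langle Y,Y^*\rangle=Y_1Y_1^*+Y_2Y_2^*$ is constant.

### 5.1. Slopes

The *slope* $y=Y_2/Y_1$ of a solution satisfies

$$\dot y=\kappa(1+2\xi y-y^2)-\epsilon y,\qquad (\log Y_1)^{\cdot}=\kappa y. \tag{5.2}$$

Let $q(u)=\sqrt{1+e^{2u}}$ be the branch that is positive on the real axis, in the plane cut along $\{it:|t|\ge\pi/2\}$. Put

$$y_0=\xi-q,\qquad \omega=\frac{e^x+1/R}{(1+e^x)^2}.$$

At a fixed distance from the cuts, $|q|\asymp1/|y_0|\asymp1+e^x$.

A piecewise smooth path with unit tangent $T$ is *admissible* if, along it, $|w|\ge cR$, the point $u$ keeps a fixed distance from the cuts, and $\operatorname{Re}(\kappa qT)\le-c|\kappa q|$.

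**Lemma 5.1.** *Fix a sufficiently large $K$, and let $R$ be large. If a solution of (5.2) satisfies*

$$|y-y_0|\le K\omega/|\kappa q| \tag{5.3}$$

*at the start of an admissible path, then it does so along the whole path. The difference of two such solutions decreases along the path at least by the factor $\exp(-c\int|\kappa q||dw|)$.*

*Proof.* Put $D=y-y_0$. Since $y_0^2-2\xi y_0=1$ and $\dot y_0=-\xi y_0/q$, we have

$$\dot D=(2\kappa q-\kappa D-\epsilon)D+O(\omega).$$

The right side of (5.3) is $o(1)$, and its derivative along the path is $o(\omega)$. Where equality holds in (5.3), the derivative of $|D|$ along the path is at most $(C-cK)\omega$. So for large $K$ the inequality persists. The difference $\Delta$ of two such solutions satisfies $\dot\Delta=2\kappa q(1+o(1))\Delta$, which gives the second assertion. ∎

Suppose now that $\phi=\arg\kappa(s)$ satisfies $|\phi|\le\pi/2+1/20$. Continue $\arg\kappa$ from $s$, and let $\vartheta=\arg\kappa(w)+\operatorname{Im}u$, which is an argument of $\kappa\xi$. Fix a small $\eta>0$. We use three sets, described in terms of $u$:

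* the half-strip $\mathcal R=\{x\ge2,\ |\vartheta|\le7\pi/8\}$;
* the segment from $2-i\phi/2$ to $u_c=-1-i\phi/2$;
* the sector $\mathcal L=\{u_c-te^{i\psi}:0\le t\le\eta R,\ |\psi+\phi/2|\le\pi/8\}$, which contains $u=-2$.

**Lemma 5.2.** *There is a solution $F(w,s)$ of (5.1), holomorphic in $s$, that tends to $(1,0)$ as $x\to\infty$ in $\mathcal R$. Every solution bounded on the curve $\Gamma=\{x\ge2,\ \vartheta=0\}$ is a multiple of $F$. On the three sets, the slope $y_F$ satisfies (5.3), and*

$$\log F_1(w,s):=-\int_w^\infty\kappa y_F\,dw \tag{5.4}$$

*is a logarithm of $F_1$, the path being taken within these sets.*

*Proof.* The curve $\Gamma$ is nearly horizontal and is admissible when run to the left. Start solutions of (5.2) with $y=y_0$ at points of $\Gamma$ tending to infinity. By Lemma 5.1 they converge to a solution $y_F$ satisfying (5.3) on $\Gamma$. Define $F$ by (5.4) and $F_2=y_FF_1$.

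The estimate (5.3) extends to the three sets along the following admissible paths.

* Each point of $\mathcal R$ is reached from $\Gamma$ by a segment with $T=e^{\pm9\pi i/16}$. On it, $|\arg(\kappa q)-\vartheta|<0.01$.
* On the horizontal segment, run to the left, $\arg(\kappa q)=\phi+\frac12\arg(1+e^{2x-i\phi})+o(1)$. The second term has sign opposite to $\phi$ and modulus at most $|\phi|/2$. Its modulus exceeds $0.06$ when $|\phi|\ge\pi/2-1/20$.
* On the radii of $\mathcal L$, $|\arg q|<0.07$, so $|\arg(\kappa qe^{i\psi})|\le|\phi|/2+\pi/8+0.07+O(\eta)<\pi/2$.

The Wronskian of two independent solutions is a non-zero multiple of $\exp\int(2\kappa\xi-\epsilon)$, which is unbounded on $\Gamma$. This proves the uniqueness statement. The same curve and the same starting points serve for all nearby values of $s$. The convergence is then locally uniform in $s$, and by uniqueness the limit is $F$. Hence $F$ is holomorphic in $s$. ∎

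We call $F$ the *recessive solution*. With $I=\int_{-2}^\infty y_0\,du$, formulae (5.3) and (5.4) give

$$\log F_1(s-2,s)=-I\kappa(s)+o(R^N). \tag{5.5}$$

### 5.2. Comparison of two consecutive branches

Let $a$ be a large point with $|\arg\kappa(a)|\le\pi/2+1/40$. Put

$$D_a=D(a,\delta|a|),\qquad p(a)=a-\tfrac12\eta|a|e^{-i\arg\kappa(a)/2}.$$

Here $\delta>0$ is fixed and small compared with $\eta/N$. For $s\in D(a,2\delta|a|)$, the sector $s+\mathcal L$ then contains the disc $D(p(a),\eta|a|/20)$. Define

$$\Omega_a(s)=\log F_1(p(a),s+2\pi i)-\log F_1(p(a),s),\qquad s\in D_a .$$

This function is holomorphic, and it is $O(R^{N+1})$.

The slopes $y_F(\cdot,s)$ and $y_F(\cdot,s+2\pi i)$ solve the same equation (5.2). Both satisfy (5.3) on $D(p(a),\eta|a|/20)$, with the same $y_0$. Each point of the concentric disc of half the radius is the end of an admissible segment of length $cR$ in the larger disc. By Lemma 5.1,

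$$y_F(w,s+2\pi i)-y_F(w,s)=O(e^{-cR^{N+1}}),\qquad |w-p(a)|\le\eta|a|/40. \tag{5.6}$$

Integrating from $p(a)$ to $p(a')$, we obtain

$$\Omega_a-\Omega_{a'}=O(e^{-cR^{N+1}})\quad\text{on }D_a\cap D_{a'}. \tag{5.7}$$

When $\kappa(a)$ is nearly imaginary, the construction applies to both $(\kappa,\epsilon)$ and $(-\kappa,-\epsilon)$. We mark the objects of the second pair with a star. The next formula connects the two constructions.

**Proposition 5.3.** *Let $|\arg\kappa(a)-\pi/2|\le1/40$. There is a function $J$ on $D(a,2\delta|a|)$ such that, for $s\in D_a$,*

$$\exp\big(\Omega_a(s)+\Omega_a^*(s)\big)=\frac{1-J(s+2\pi i)}{1-J(s)}\,\big(1+O(e^{-cR^{N+1}})\big), \tag{5.8}$$

*and, uniformly on the larger disc,*

$$\log|J(s)|=-2\pi\operatorname{Im}\kappa(s)+o(R^N). \tag{5.9}$$

*Proof.* The half-strips $\mathcal R$ and $\mathcal R^*$ share the part $\pi/8\le\vartheta\le7\pi/8$. So $\langle F,F^*\rangle=1$ by (S2).

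Write $p=p(a)$ and $p^*=p^*(a)$. Let $U$ solve (5.1) with value $(1,y_0)$ at $p^*$. Let $U^*$ solve the starred system with value $(1,y_0)$ at $p$. Both are $2\pi i$-periodic in $s$.

Consider the vertical segment $x=-2$, $|\operatorname{Im}u|\le\pi$. The straight paths from $p^*$ to it have direction close to $e^{\pi i/4}$, and are admissible for $\kappa$. Those from $p$ have direction close to $e^{-\pi i/4}$, and are admissible for $-\kappa$. Hence $y_U$ and $y_{U^*}$ are $y_0+o(1)$ on this segment.

Put

$$J=\frac{\det(F,U)\det(F^*,U^*)}{\langle F,F^*\rangle\langle U,U^*\rangle}
=\frac{(y_U-y_F)(y_{U^*}-y_{F^*})}{(1+y_Fy_{F^*})(1+y_Uy_{U^*})}.$$

This does not depend on $w$. At $w_0=s-2$ all four slopes equal $y_0(-2)+o(1)$, so the last denominator is $\asymp1$ there. The Binet–Cauchy identity gives

$$1-J=\frac{\langle F,U^*\rangle\langle U,F^*\rangle}{\langle U,U^*\rangle}.$$

The denominator is periodic in $s$. Evaluating the two factors of the numerator at $p$ and $p^*$ respectively, we find

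$$\langle F,U^*\rangle=F_1(p,s)\,(1+y_Fy_0)\big|_{p},\qquad
\langle U,F^*\rangle=F_1^*(p^*,s)\,(1+y_{F^*}y_0)\big|_{p^*}.$$

The brackets equal $2+o(1)$. By (5.6) they are periodic in $s$ up to $O(e^{-cR^{N+1}})$. Together with (5.9), which shows that $J$ is small, this proves (5.8).

It remains to prove (5.9). By (S1), $(F_1,-F_2)$ is the recessive solution for $(-\kappa,\epsilon)$ with parameter $s-\pi i$, since the curve $\Gamma$ is the same. At $w_1=s-2-\pi i$, Lemma 5.2 and (5.5) therefore give

$$y_F=-y_0(-2)+o(1),\qquad \log|F_1|=\operatorname{Re}(I\kappa(s))+o(R^N).$$

Consequently $y_U-y_F=-2q(-2)+o(1)$ at $w_1$, and so $|\det(F,U)|\asymp|F_1U_1|$ there.

We move from $w_1$ to $w_0$ along the vertical segment. We use Liouville's formula for the determinant, (5.2) for $U_1$, and (5.5) for $F_1(w_0)$. This yields

$$\log|y_U-y_F|(w_0)=\operatorname{Re}\Big[\kappa(s)\Big(2I+\int_{-2-\pi i}^{-2}(2\xi-y_0)\,du\Big)\Big]+o(R^N).$$

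Here $2\xi-y_0=\xi+q$. For $x<0$, the function $q$ is a power series in $e^{2u}$ with constant term $1$. So the integral equals $2e^{-2}+\pi i$.

The same argument applies to the starred system, with the point $s-2+\pi i$ in place of $w_1$. It gives

$$\log|y_{U^*}-y_{F^*}|(w_0)=\operatorname{Re}\big[-\kappa(s)(2I+2e^{-2}-\pi i)\big]+o(R^N).$$

Adding the two formulae proves (5.9). ∎

## 6. A lemma of Watson type

Let $\mathcal I$ be a compact interval and $\nu>0$. A *$\nu$-family on $\mathcal I$* consists of holomorphic functions $\Psi_a$ on the discs $D_a$, for large $a$ with $\arg a\in\mathcal I$, such that

$$|\Psi_a|\le|a|^C,\qquad |\Psi_a-\Psi_{a'}|\le e^{-c|a|^\nu}\quad\text{on }D_a\cap D_{a'}.$$

Write $\Psi(s)=\Psi_s(s)$. The family *decays with order $\mu$* on a subinterval if $|\Psi(s)|\le e^{-c|s|^\mu}$ for all large $s$ with argument in that subinterval.

The following is a version of the relative Watson lemma [13]. We prove the form that we need.

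**Lemma 6.1.** *Let $0<\mu\le\nu$. Suppose that a $\nu$-family on $\mathcal I$ decays with order $\mu$ on some subinterval of positive length. Then it decays with order $\mu$ on every compact subinterval of the interior of $\mathcal I$. If $|\mathcal I|>\pi/\mu$, it decays there with order $\nu$.*

*Proof.* A partition of unity gives a smooth function $\tilde\Psi$ with

$$|\tilde\Psi-\Psi|+|\bar\partial\tilde\Psi|\le e^{-c|s|^\nu}.$$

Fix $K\ge4$, and consider the domain $R<|s|<KR$, $\arg s\in\mathcal I$. Subtract from $\tilde\Psi$ the Cauchy transform of $\bar\partial\tilde\Psi$ over this domain. We obtain a holomorphic function $H$ on it with $|H|\le R^C$ and $|H-\Psi|\le e^{-cR^\nu}$.

Let $\mathcal I'$ be an interval on which the decay is known. Let $\mathcal I''\supset\mathcal I'$ be compact in the interior of $\mathcal I$. Put

$$W(R)=-R^{-\mu}\log\sup\{|\Psi(s)|:|s|=R,\ \arg s\in\mathcal I'\},$$

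so that $W(R)\ge c_0>0$ for large $R$.

In logarithmic coordinates the domain is a rectangle. Seen from a point with $|s|=2R$ and $\arg s\in\mathcal I''$, the arc $|s|=KR$, $\arg s\in\mathcal I'$ has harmonic measure at least $c_1K^{-\pi/|\mathcal I|}$, with $c_1$ independent of $K$. By the two-constants theorem, at such points

$$-\log|\Psi(s)|\ge c_1K^{-\pi/|\mathcal I|}\min\big\{(KR)^\mu W(KR),\,cR^\nu\big\}-O(\log R).$$

Taking $K=4$ proves the first assertion.

If $|\mathcal I|>\pi/\mu$, we can fix $K$ so large that

$$W(2R)\ge\min\{2W(KR),\,c_2R^{\nu-\mu}\}$$

for all large $R$. Iteration gives $W(2R)\ge\min\{2^jc_0,\,c_2R^{\nu-\mu}\}$ for every $j$. So the family decays with order $\nu$ on $\mathcal I'$. Now apply the first assertion with $\mu=\nu$. ∎

## 7. Proof of Theorem 1.2

### 7.1. Sufficiency part

Suppose that (1.2) holds. The functions $f_j=c_je^{-j\alpha z}$ satisfy (3.4), so (1.3) is a solution. By the remark on the Wronskian in §1, every finite order solution is a multiple of it.

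### 7.2. Necessity part

Let $f\not\equiv0$ be a solution of finite order.

**Case I: $m+2\le2n$.** Then $d\le n$, and Propositions 3.1 and 3.2 give (1.2).

**Case II: $m+2>2n$.** We derive a contradiction. By Lemma 2.1(d), $d=(N+1)n$ with $N\ge1$. Choose $P$ as in §4, so that $v$ is a polynomial. Introduce the variable $w$ by

$$A=-2\sigma e^w,\qquad w=P+\log\Big(-\frac{v}{2\sigma}\Big)\sim z^n .$$

It maps a domain containing the distant part of the growth sector $|\arg z|<\pi/(2n)$ conformally onto $\{|w|>R_0,\ |\arg w|<\pi\}$. The functions

$$\kappa=dS/dw,\qquad\epsilon=\dot\sigma/\sigma$$

form a pair, with $\kappa_0=(N+1)b$. By Lemma 2.1(d), we may choose the sign of $\sigma$ so that $\kappa_0i^N>0$.

For $s\in2\pi i\mathbb Z$, the vector $(f,f'/\sigma)$ solves (5.1). Along $\Gamma$ we have $\arg w\to0$. By Lemma 2.1(a), the vector tends there to $(f_\infty,0)$, where $f_\infty\ne0$ is independent of $s$. Thus Lemma 5.2 gives

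$$(f,f'/\sigma)=f_\infty F(\cdot,s)\qquad\text{for } s=2\pi ij \text{ and all large positive integers } j. \tag{7.1}$$

This says that the recessive solution is the same in every branch.

**Subcase A: $N=1$.** Let $s=2\pi ij=iR$. Let $w_L\in s+\mathcal L$ be the point where the horizontal line through $s$ meets the image of a fixed ray in the decay sector, chosen close to the critical ray. By Lemma 2.1(b) and (d),

$$\log|f(w_L)|=-\operatorname{Re}S(w_L)-\frac m{4n}\log R+O(1). \tag{7.2}$$

We also compute $f(w_L)$ from (7.1) and (5.4). By (5.3), replacing $y_F$ by $y_0$ changes the integral by $O(1)$. The path may then be moved to the line $\operatorname{Im}u=0$. On this line,

$$y_0=-\mathbf 1_{u<0}+\chi(u),\qquad \chi(u)=O(e^{-|u|}),\qquad \kappa(s+u)=\kappa(s)+O(|u|).$$

With $\chi_0=\int_{\mathbb R}\chi$ and $Z=S-\chi_0\kappa$, we obtain

$$\log|f(w_L)|=\operatorname{Re}Z(s)-\operatorname{Re}S(w_L)+O(1).$$

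Comparison with (7.2) gives

$$\operatorname{Re}Z(iR)=-\frac m{4n}\log R+O(1),\qquad R\in2\pi\mathbb N. \tag{7.3}$$

On the negative imaginary axis, $-\kappa$ is asymptotically positive. By (S1), we may repeat the argument there with the pair $(-\kappa,\epsilon)$ and $s\in\pi i+2\pi i\mathbb Z$. This replaces $Z$ by $-Z$, so

$$\operatorname{Re}Z(-iR)=+\frac m{4n}\log R+O(1),\qquad R\in\pi+2\pi\mathbb N. \tag{7.4}$$

Put $\Delta=\deg v-m/2$, so that $w=P+\Delta\log z+O(1)$. By (4.1),

$$\operatorname{Re}Z(iR)=-\frac{i\kappa_0\Delta}{n}\,R\log R+O(R).$$

So (7.3) forces $\Delta=0$.

Then $w$ is meromorphic at $z=\infty$, and $z$ and $\kappa$ are convergent Laurent series in $w^{1/n}$. Hence $Z$ is the sum of such a series and a term $\beta_0\log w$. It follows that

$$\operatorname{Re}Z(\pm iR)=\sum_{l=1}^{2n}\beta_l^\pm R^{l/n}+(\operatorname{Re}\beta_0)\log R+O(1)$$

with real constants $\beta_l^\pm$. Now (7.3) gives $\operatorname{Re}\beta_0=-m/(4n)$, while (7.4) gives $\operatorname{Re}\beta_0=m/(4n)$. This is impossible, since $m>0$.

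**Subcase B: $N\ge2$.** For $l=0,\dots,N$, let

$$\mathcal I_l=\Big\{\theta:\Big|\theta-\frac\pi2+\frac{l\pi}N\Big|\le\frac\pi{2N}+\frac1{50N}\Big\}.$$

For large $a$ with $\arg a\in\mathcal I_l$, we have $|\arg((-1)^l\kappa(a))|\le\pi/2+1/40$. Let $\Omega^{(l)}_a$ be $(-1)^l$ times the function $\Omega_a$ of the pair $((-1)^l\kappa,(-1)^l\epsilon)$. By (5.7), $\Omega^{(l)}$ is an $(N+1)$-family on $\mathcal I_l$.

On $\mathcal I_l\cap\mathcal I_{l+1}$, Proposition 5.3 applies to one of the two pairs. It shows that $\Omega^{(l)}_a-\Omega^{(l+1)}_a$ is within $e^{-cR^N}$ of an element of $2\pi i\mathbb Z$. By (5.7) and connectedness, this element is the same for all large $a$. We add suitable elements of $2\pi i\mathbb Z$ to $\Omega^{(1)},\dots,\Omega^{(N)}$ to make all these elements zero.

Switching from one family to the next at the midpoint of each overlap, we obtain an $N$-family $\Omega$ on $\mathcal I=\bigcup_l\mathcal I_l$. This interval has length greater than $\pi$, and $\pi/2$ is an interior point.

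By (7.1), $\Omega_a(s)\in2\pi i\mathbb Z$ for $a=iR$ and $s\in D_a\cap2\pi i\mathbb Z$. By (5.7), these values do not depend on $a$. Their differences of order $N+2$ with step $2\pi i$ are $O(1/R)$, by Cauchy's estimate, and so they vanish. Hence there is a polynomial $\Pi$ such that $\Omega_a-\Pi$ vanishes on $D_a\cap2\pi i\mathbb Z$ for all large $a=iR$.

At least $cR$ of these zeros lie in $D(a,\delta R/4)$. Schwarz's lemma, with one Blaschke factor for each zero, gives $|\Omega_a-\Pi|\le e^{-cR}$ on that disc. Thus $\Omega-\Pi$ decays with order $1$ near the direction $\pi/2$.

We now apply Lemma 6.1 twice.

1. Since $|\mathcal I|>\pi$, the $N$-family $\Omega-\Pi$ decays with order $N$ in the interior of $\mathcal I$.
2. Since $|\mathcal I_0|=|\mathcal I_1|>\pi/N$, the $(N+1)$-families $\Omega^{(0)}-\Pi$ and $\Omega^{(1)}-\Pi$ decay with order $N+1$ in the interiors of their intervals.

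Let $a=Re^{i\theta_*}$, where $\theta_*$ is the midpoint of $\mathcal I_0\cap\mathcal I_1$. Then $\Omega^{(0)}_a-\Omega_a^{(1)}=O(e^{-cR^{N+1}})$ on $D_a$. By (5.8),

$$J(s+2\pi i)-J(s)=O(e^{-cR^{N+1}}),\qquad s\in D_a .$$

By (5.9), $|J|\ge e^{-CR^N}$. So $\log|J|$ changes by only $o(1)$ under any translation by a multiple of $2\pi i$ that stays within $D_a$.

Divide (5.9) by $R^N$ and let $R\to\infty$. We conclude that $\operatorname{Im}(\kappa_0t^N)$ is independent of $\operatorname{Im}t$ for $t$ near $e^{i\theta_*}$. This means that $\operatorname{Re}(\kappa_0t^{N-1})=0$ on an open set, which is impossible for $N\ge2$.

Case II therefore cannot occur. This proves Theorem 1.2, and Theorem 1.1 follows. ∎

## 8. A proof of Corollary 1.3

Gronwall's inequality gives $\log\log M(r,f)=O(r^n)$ for every solution. It therefore suffices to show that a transcendental subnormal solution $f$ has finite order.

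By (A5), $|f''/f'|\le e^{o(r^n)}$ on almost every ray and on all circles outside a set of radii of finite logarithmic measure. As in (2.1), $|f'/f|\le e^{-cr^n}$ on such rays and circles within a closed subsector of a growth sector, provided they avoid the discs that (A1) gives for $v$. By the maximum principle, $f$ is bounded in these subsectors, and then so is $f'$.

Put $\mathcal E=|f|^2+|f'|^2$. Along any path, (1.1) gives

$$d\mathcal E\le(1+|B|)\,\mathcal E\,|dz|-2\operatorname{Re}(A\,dz)\,|f'|^2. \tag{8.1}$$

Hence $\log^+|f|=O(r^{m+1})$ in closed subsectors of the decay sectors.

Near a critical ray, put $\zeta=P(z)=x+iy$. Consider the rectangle $|x|\le\eta R$, $R\le|y|\le2R$, with $\eta$ small. By (4.3) and Cartan's lemma (A2),

$$|(\log A)_\zeta-1|\le1/10$$

outside $O(R^\gamma)$ discs whose radii have sum $o(R)$. Therefore, on the middle third of the right side, the points outside these discs with $|\arg(-A/P')|\le\frac12$ have measure at least $cR$.

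From each such point, follow the level curve of $\arg A$ in the direction of decreasing $|A|$. Until they meet a disc, these curves are nearly horizontal, and they preserve the transverse measure $|d\arg A|$. So the starting points of the curves that meet a disc have measure at most a constant times the sum of the radii, which is $o(R)$.

Hence some curve crosses the rectangle. It has length $O(R)$ in the $\zeta$-plane, and $\operatorname{Re}(A\,dz)\ge0$ along it. By (8.1), $\log^+|f|=O(r^{m+1})$ on this curve.

Take $R=4^j$. The resulting curves cut a thin sector around the critical ray into bounded pieces, and the maximum principle gives the same bound in each piece. Thus $f$ has finite order. ∎

## 9. Function-theoretic quantization

Theorem 1.2 is a quantization result in the sense of Chiang and Ismail [4] and Chiang and Yu [3]. A growth condition in the plane selects a discrete set of values of $B$, and the corresponding solution degenerates to a finite sum.

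The condition $B=-k^2\alpha^2$ expresses the termination of the Laplace transformations. The resultant in Proposition 3.2 shows that termination can occur only when $n=1$. When $m+2>2n$, the quantization condition is $\Omega_a(s)\in2\pi i\mathbb Z$ in every branch. For $m+2=4n$ this is ruled out by a logarithmic term, and for larger $m$ by the exponentially small term $J$.

The proof makes essential use of the factorization $A=ve^P$. We make no claim about Heittokangas's question [8, Question 5.2], in which $A$ is only assumed to have $0$ as a deficient value.

## Appendix A. Preliminaries on entire functions and asymptotic integration

**(A1)** Let $g\not\equiv0$ be entire with $\rho(g)<\mu$, and let $K$ be sufficiently large. Outside the discs $D(z_j,|z_j|^{-K})$ about the non-zero zeros of $g$, we have $|g'/g|\le|z|^C$ and $|\log|g||\le|z|^\mu$ for large $z$. See [9, Chapter 5] and [11, Chapter I].

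**(A2)** For the same $g$ and for $|z|\le r$, the Poisson–Jensen formula gives

$$|g'/g|\le Cr^{\mu-1}+2\sum_{|z_j|\le2r}|z-z_j|^{-1},$$

with $O(r^\mu)$ terms in the sum. By Cartan's lemma, for $L$ points $\zeta_j$ and any $H>0$,

$$\sum_j|\zeta-\zeta_j|^{-1}\le L(1+\log L)/H$$

outside at most $L$ discs whose radii have sum at most $2H$. See [7].

**(A3)** If $g\not\equiv0$ is entire and $\log M(r,g)=O(r^\mu)$, then its indicator

$$h_g(\theta)=\limsup_{r\to\infty} r^{-\mu}\log|g(re^{i\theta})|$$

is continuous and $\mu$-trigonometrically convex, and $h_g(\theta)+h_g(\theta+\pi/\mu)\ge0$. See [11, Chapter I].

**(A4)** Suppose that $\operatorname{Re}(bz^d)\ne0$ on a ray and that $Q$ is exponentially small there. Then $u''+(B+Q)u=0$ has solutions asymptotic to $\sigma^{-1/2}e^{\pm S}$ on the ray. This is the Liouville–Green theorem [14, Chapter 6].

**(A5)** For a transcendental entire function $f$ with Nevanlinna characteristic $T$,

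$$|f''/f'|\le C\,T(2r,f)\,r^{-1}\log^2r\,\log T(2r,f).$$

This holds for large $r=|z|$ on almost every ray, and on all circles whose radii lie outside a set of finite logarithmic measure [7]. For the Wiman–Valiron theory used in §3, see [9, Chapter 3] and [16].
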